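# Maximin and AnyPrice Shares with Submodular Valuations: Improved Approximation Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider dividing indivisible items among agents with monotone submodular valuations so that every agent receives a fixed fraction of her fair share. The best previous guarantees valid for all instances are due to Ben Uziahu and Feige. They are $10/27$ of the maximin share (MMS) for equal entitlements and $1/3$ of the AnyPrice share (APS) for arbitrary entitlements.

We improve both. For equal entitlements and any number of agents, a randomized polynomial-time algorithm gives every agent $2/5$ of her APS, and hence of her MMS. For arbitrary entitlements, a deterministic polynomial-time algorithm gives every agent $3/8$ of her APS. Both analyses use telescoping marginal values, like those in the greedy proxy that Bei, Feng, Hu, Li and Zhang introduced for Nash social welfare, recomputed relative to the bundle an agent currently holds.

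The first algorithm also rests on a rounding theorem for arbitrary monotone valuations: all agents can reach their targets simultaneously whenever their expected hitting times sum to less than one. We show that this criterion cannot certify a ratio above $15/31$.

## 1 Introduction

A set $M$ of $m$ indivisible items is to be divided among $n$ agents. Agent $i$ has an entitlement $b_i>0$, where $\sum_i b_i=1$. She also has a monotone submodular valuation $v_i$ with $v_i(\emptyset)=0$, accessed by value queries.

For equal entitlements, the usual benchmark is the *maximin share* [7]:
$$\mathrm{MMS}_i=\max_{(S_1,\dots,S_n)\text{ partition of }M}\ \min_k v_i(S_k).$$
The *AnyPrice share* $\mathrm{APS}_i$ of Babaioff, Ezra and Feige [1] is its configuration LP relaxation (Definition 2.1). It is defined for all entitlements and is at least $\mathrm{MMS}_i$ when $b_i=1/n$. An allocation is *$\alpha$-MMS*, or *$\alpha$-APS*, if every agent receives at least $\alpha$ times her share.

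Exact MMS allocations need not exist even for additive valuations [14]. For that class, $7/9$-MMS allocations [12] and $3/5$-APS allocations [1] are known. For XOS valuations, which are more general than submodular ones, Li and Sun [16] recently obtained $5/16$-MMS.

For submodular valuations with equal entitlements, Barman and Krishnamurthy [3] proved the first constant guarantee. Ghodsi, Hajiaghayi, Seddighin, Seddighin and Yami [11] raised it to $1/3$, and Ben Uziahu and Feige [5] to $10/27$. Recent accounts still list $10/27$ as the best ratio known for all $n$ [10, 16]. No ratio above $2/3$ is possible [9].

More is known in special cases. The ratio $1/2$ is attainable for separable piecewise-linear concave valuations [8] and for at most four agents [9]. For identical valuations, where the question is purely computational, Boehmer [6] gave a $0.4$-approximation.

For the APS of submodular agents, the previous guarantee is $1/(3-2b_i)$ [5], which tends to $1/3$ as entitlements shrink. To our knowledge, it was open whether any constant above $1/3$ is attainable, even with equal entitlements.

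### 1.1 Our Results

The first result improves the MMS ratio and holds against the larger benchmark.

**Theorem 1.1.** *Every instance with submodular valuations and equal entitlements has a $2/5$-APS allocation, and hence a $2/5$-MMS allocation. One can be found with probability at least $1-\eta$ in time polynomial in $n$, $m$ and $\log(1/\eta)$.*

The second result passes $1/3$ for all entitlements. Its ratio also exceeds $10/27$, so it improves the best deterministic MMS algorithm too.

**Theorem 1.2.** *Every instance with submodular valuations and arbitrary entitlements has a $3/8$-APS allocation. One can be found in deterministic polynomial time.*

The rounding step behind Theorem 1.1 needs only monotonicity. Let $M_p$ contain each item of $M$ independently with probability $p$. For a family $\mathcal F\subseteq 2^M$ closed under taking supersets, put
$$h(\mathcal F)=\int_0^1\Pr[M_p\notin\mathcal F]\,dp .$$
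Suppose the items arrive at independent uniform times in $[0,1]$ and $\mathcal F$ is nonempty. Then $h(\mathcal F)$ is the expected time at which the set of arrived items enters $\mathcal F$.

**Theorem 1.3.** *Let $\mathcal F_1,\dots,\mathcal F_n\subseteq 2^M$ be closed under taking supersets. If $\sum_i h(\mathcal F_i)<1$, then there are pairwise disjoint sets $A_i\in\mathcal F_i$.*

Finally, we bound what this criterion can achieve.

**Theorem 1.4.** *Theorem 1.3 becomes false if "$<1$" is replaced by "$\le 1$". Moreover, for all large $n$ there is a coverage valuation $v$ with $\mathrm{MMS}=\mathrm{APS}=31$ such that every item has value at most $15$ and $h(\{S:v(S)>15\})>1/n$.*

| Entitlements | Share | Previous ratio [5] | This paper |
|---|---|---|---|
| Equal | MMS | $10/27\approx0.370$ | $2/5$ |
| Equal | APS | $1/3$ | $2/5$ |
| Arbitrary | APS | $1/3$ | $3/8$ |

*Table 1: Guarantees for submodular valuations that hold for every number of agents.*

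### 1.2 Overview of Techniques

**Pieces that follow the bundle.** Bei, Feng, Hu, Li and Zhang [4] analyze one agent at a time, comparing her distribution over configurations with the bundle she receives. They replace her valuation by a *greedy proxy*, which is additive inside each configuration, preserves the configuration's value, and underestimates the true valuation. We use telescoping marginal values like the item values of this proxy, taken in any fixed order and given her current bundle. Each configuration then splits her missing value into additive pieces, and these pieces can only shrink as her bundle grows.

**Rounding by hitting times.** A share guarantee must hold for all agents in the same outcome, so bounds in expectation are not enough. We allocate items one at a time and track the sum of the agents' remaining hitting times. While this sum is below one, every unsatisfied agent has an item whose allocation to her decreases it.

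**Two potentials.** It remains to bound the hitting time of a single agent. Her progress can be slow near the target if a configuration's missing value lies in only two pieces. Since pieces only shrink, those two were large from the start, which made her earlier progress faster. We use one potential while such configurations are common and another once they have become rare.

**Bidding.** With unequal entitlements, an agent can no longer be removed together with one valuable item at no cost to the others. We use the bidding game of [1] instead, and compare the pieces with the prices that the other agents pay.

## 2 Preliminaries

We write $A+j$ for $A\cup\{j\}$, $R-j$ for $R\setminus\{j\}$, and $v(j\mid A)$ for $v(A+j)-v(A)$. For a monotone valuation, submodularity means that $v(j\mid A)$ is non-increasing in $A$. It is preserved by truncation, that is, by replacing $v$ with $\min\{v,t\}$. Allocations may leave items unassigned, and these can be handed out arbitrarily.

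**Definition 2.1 (AnyPrice share [1]).** The APS of an agent with valuation $v$ and entitlement $b$ is the largest $t$ for which there is a probability distribution $\lambda$ on $\{S\subseteq M:v(S)\ge t\}$ with
$$\sum_{S\ni j}\lambda_S\le b\qquad\text{for all }j\in M. \tag{Conf-LP}$$
The sets in the support of $\lambda$ are called *configurations*.

**Lemma 2.2 ([5]).** *With equal entitlements, deleting one agent and one item does not decrease the APS of any remaining agent.*

*Proof.* Condition $\lambda$ on avoiding the deleted item. This event has probability at least $1-1/n$, so every item now appears with probability at most $1/(n-1)$. ∎

### 2.1 Marginal Values Relative to a Bundle

Fix an order on each configuration $S$. The greedy order of [4] will do, as will any other. Let $S_{<j}$ be the set of items preceding $j$. For a bundle $A$, the *pieces* of $S$ are the numbers
$$\phi^A_S(j)=v(j\mid A\cup S_{<j}),\qquad j\in S .$$
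For $A=\emptyset$ and the greedy order, these are the item values of the proxy in [4].

**Lemma 2.3.** *The pieces have the following properties.*

- (a) $\sum_{j\in S}\phi^A_S(j)=v(A\cup S)-v(A)$.
- (b) $0\le\phi^A_S(j)\le v(j\mid A)\le v(j)$.
- (c) *If $A\subseteq B$, then $\phi^B_S(j)\le\phi^A_S(j)$.*

*Proof.* The sum in (a) telescopes. Parts (b) and (c) follow from monotonicity and submodularity. ∎

## 3 The Algorithm for Equal Entitlements

### 3.1 Hitting Times and Rounding

Let $\mathcal F$ be closed under taking supersets. For disjoint sets $A$ and $R$, define
$$h(A,R)=\int_0^1\Pr[A\cup R_p\notin\mathcal F]\,dp .$$

**Lemma 3.1.** *We have*
$$\sum_{j\in R}\big(h(A,R-j)-h(A,R)\big)\le h(A,R). \tag{1}$$
*If $A\notin\mathcal F$ and $A\cup R\in\mathcal F$, then*
$$\sum_{j\in R}\big(h(A,R-j)-h(A+j,R-j)\big)=1. \tag{2}$$

*Proof.* Let $q(p)=\Pr[A\cup R_p\notin\mathcal F]$. Let $q_j^-(p)$ and $q_j^+(p)$ be the same probability with $j$ forced out of $R_p$ and into $R_p$, respectively. Then $q=(1-p)q_j^-+pq_j^+$, so $q_j^--q=p(q_j^--q_j^+)$.

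The probability $q$ is multilinear in the inclusion probabilities of the items. The chain rule therefore gives the Margulis–Russo formula $\sum_j(q_j^--q_j^+)=-q'$.

Hence the left side of (1) equals $-\int_0^1pq'(p)\,dp=h(A,R)-q(1)$. The left side of (2) equals $q(0)-q(1)=1$. ∎

Identity (2) is the efficiency of the Shapley value in Owen's integral form [18]. The averaging argument that follows is in the spirit of the link between bidding games and random-turn games [15].

A *state* consists of disjoint bundles $A_1,\dots,A_n$ and the set $R$ of unallocated items. Its potential is $\Phi=\sum_kh_k(A_k,R)$, where $h_k$ refers to $\mathcal F_k$.

**Lemma 3.2.** *Suppose that $\Phi<1$ and $A_i\notin\mathcal F_i$. Then moving some item from $R$ to $A_i$ decreases $\Phi$ by at least $(1-\Phi)/m$.*

*Proof.* Since $h_i(A_i,R)<1$, we have $A_i\cup R\in\mathcal F_i$. In particular, $R\neq\emptyset$. Let $\Phi^j$ be the potential after moving $j$. Then
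$$\Phi^j-\Phi=\sum_{k=1}^n\big(h_k(A_k,R-j)-h_k(A_k,R)\big)-\big(h_i(A_i,R-j)-h_i(A_i+j,R-j)\big).$$
Lemma 3.1 gives $\sum_{j\in R}(\Phi^j-\Phi)\le\Phi-1$. Since $|R|\le m$, some term is at most $(\Phi-1)/m$. ∎

*Proof of Theorem 1.3.* Start with empty bundles, and apply Lemma 3.2 as long as some $A_i\notin\mathcal F_i$. The potential stays below one, and each step uses an item. So the process stops, and at that point $A_i\in\mathcal F_i$ for all $i$. ∎

### 3.2 Choosing Targets and Allocating

Suppose that $n'$ agents and a set $R$ of items remain. Put $b=1/n'$ and $\gamma=b^2/12$. Let $X=R_p$, where $p$ is uniform in $[0,1]$. The family $\{S\subseteq R:v_i(S)\ge\theta\}$ has hitting time exactly $\Pr[v_i(X)<\theta]$. We can therefore choose targets as sample quantiles, without computing any share.

**Algorithm 1.**

1. Draw independent samples of $X$. For each remaining agent $i$, let $\theta_i$ be the largest $\theta$ such that at most a $b-3\gamma$ fraction of the samples have $v_i$-value below $\theta$.
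2. If some remaining agent $i$ values her best item in $R$ at $\theta_i$ or more, give it to her and delete both. Then return to Step 1, or stop if no agent remains.
3. Otherwise, let $\mathcal F_i=\{S\subseteq R:v_i(S)\ge\theta_i\}$ for each remaining agent, and start from empty bundles. While some $A_i\notin\mathcal F_i$, estimate every $\Phi^j$ for this agent by sampling, and give her the item with the smallest estimate.

The next lemma is proved in Appendix A.

**Lemma 3.3.** *With $\mathrm{poly}(n,m,\log(1/\eta))$ samples, the following hold throughout the algorithm with probability at least $1-\eta$.*

- (a) *In Step 1, $\Pr[v_i(X)<\theta_i]\le b-2\gamma$.*
- (b) *In Step 1, $\theta_i\ge\theta$ for every $\theta$ with $\Pr[v_i(X)<\theta]\le b-4\gamma$.*
- (c) *In Step 3, every estimate has error at most $1/(12nm)$.*

## 4 Per-Agent Analysis of the Algorithm

This section proves the following statement about a single agent.

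**Lemma 4.1.** *Let $v$ be a monotone submodular valuation on $R$, and let $t>0$. Suppose that a distribution $\lambda$ on subsets of $R$ of value at least $t$ contains each item with probability at most $b$. If $v(j)<2t/5$ for all $j\in R$, then*
$$h\big(\{S\subseteq R:v(S)\ge 2t/5\}\big)\le1-e^{-b}.$$

We first deduce the main theorem.

*Proof of Theorem 1.1.* Assume the conclusions of Lemma 3.3. Consider an execution of Step 1 and a remaining agent $i$ whose original APS is $t>0$. By Lemma 2.2, her APS in the current instance is at least $t$.

Suppose that no remaining item is worth $2t/5$ to her. Then Lemma 4.1 gives
$$\Pr[v_i(X)<2t/5]\le1-e^{-b}\le b-b^2/3=b-4\gamma,$$
so $\theta_i\ge2t/5$. In every case, therefore, the larger of $\theta_i$ and the value of her best remaining item is at least $2t/5$. An agent served in Step 2 receives this larger value. An agent who reaches Step 3 has $\theta_i\ge2t/5$.

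At the start of Step 3,
$$\Phi\le n'(b-2\gamma)=1-b/6\le1-1/(6n).$$
While this bound holds, Lemma 3.2 provides an item that decreases $\Phi$ by at least $1/(6nm)$. By Lemma 3.3(c), the item actually chosen does not increase $\Phi$. Hence every remaining agent reaches $\theta_i$ within $m$ iterations. ∎

### 4.1 Reduction to a Potential

Fix $v$, $R$ and $\lambda$ as in Lemma 4.1. Scale so that $t=5$, and truncate $v$ at $5$. Call $A\subseteq R$ *short* if $v(A)<2$, and put $D(A)=5-v(A)$.

For a short set we have $D(A)\in(3,5]$. By Lemma 2.3, the pieces of every configuration sum to $D(A)$, and each piece is less than $2$.

**Lemma 4.2.** *There is a function $T:2^R\to[0,1]$, equal to zero on sets that are not short, such that every short set $A$ satisfies*
$$\sum_{j\in R\setminus A}\big(T(A)-T(A+j)\big)\ge 1/b .$$

*Proof of Lemma 4.1.* Let the items arrive at independent exponential times of rate one. Let $\tau$ be the first time at which the set of arrived items is not short. Let $E(A)$ be the expected remaining time once exactly the items of $A$ have arrived.

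We show $E(A)\le bT(A)$ by downward induction on $|A|$. Both sides vanish if $A$ is not short, and this includes $A=R$. For short $A$, the induction hypothesis and Lemma 4.2 give
$$E(A)=\frac{1+\sum_{j\notin A}E(A+j)}{|R\setminus A|}\le\frac{1+b\sum_{j\notin A}T(A+j)}{|R\setminus A|}\le bT(A).$$
Thus $\mathbb E[\tau]\le b$.

The set that has arrived by time $s$ is distributed as $R_p$ with $p=1-e^{-s}$. So the hitting time in the lemma equals $\mathbb E[1-e^{-\tau}]$. By Jensen's inequality, this is at most $1-e^{-b}$. ∎

### 4.2 Defining the Potential

For a short set $A$ and a configuration $S$, let $x_1\ge x_2\ge\cdots$ be the pieces $\phi_S^A(j)$ in sorted order. Define
$$\zeta_S(A)=\min\big\{1,\max\{0,\,x_1+x_2-2\}\big\},\qquad z(A)=\sum_S\lambda_S\,\zeta_S(A).$$
By Lemma 2.3(c), $z(A)$ does not increase as $A$ grows.

Let $D^*$ be the solution of $(D-2)^2=\frac6{11}D$ that exceeds $2$. Substitution shows that $3.35<D^*<3.4$. On $[3,5]$ define
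$$
L(D)=\begin{cases}\dfrac97-\dfrac{6}{7(D-2)}, & D\le \frac{34}{11},\\[3mm] 1-\dfrac{6}{11(D-2)}, & \frac{34}{11}<D\le D^*,\\[3mm] \dfrac{2}{D^*}+\ln\dfrac{D}{D^*}, & D>D^*,\end{cases}
\qquad
H(D)=\begin{cases}1-\dfrac1{2(D-2)}, & D\le3.1,\\[3mm] \dfrac6{11}+0.95\ln\dfrac{D}{3.1}, & D>3.1.\end{cases}
$$
Derivatives at breakpoints are taken from the left.

**Claim 4.3.** *Both functions are continuous, increasing and concave. They satisfy $L'(D)\ge1/D$, $H'(D)\ge0.95/D$ and $3/7\le L\le H<1$.*

*Proof.* The formulas agree at the breakpoints, where $L(34/11)=1/2$, $L(D^*)=2/D^*$ and $H(3.1)=6/11$. Each formula is increasing and concave. The slope drops at $34/11$ and at $3.1$, and it is continuous at $D^*$.

The product $DL'(D)$ decreases on $(3,D^*]$ and equals $1$ from $D^*$ on. On $(3,3.1]$ we have $H'>0.41>1/D$, and afterwards $H'=0.95/D$. This proves the derivative bounds.

Next, $L(3)=3/7$. On $[3,34/11]$ we have $L\le1/2\le H$. On $[34/11,3.1]$ we have $L\le H$ because $6/11>1/2$. On $[3.1,5]$ the difference $H-L$ is decreasing, so it suffices to compare the values at $5$. Since $2/D+\ln(5/D)$ is decreasing in $D$,
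$$L(5)<\frac2{3.35}+\ln\frac5{3.35}<0.998<H(5)=0.9995\ldots<1 .$$
This proves the claim. ∎

For a short set $A$, define
$$T(A)=\begin{cases}L(D(A)),& z(A)\le2/3,\\ H(D(A)),& z(A)>2/3.\end{cases}$$

From now on, fix a short set $A$ and write $D=D(A)$ and $\zeta_S=\zeta_S(A)$. Let $U\in\{L,H\}$ be the function used at $A$, and put $\ell=U(D)$ and $s=U'(D)$. Since $z$ does not increase and $L\le H$, every short superset $B$ of $A$ has $T(B)\le U(D(B))$. In particular, $T(A+j)\le T(A)$ for every $j$.

Consider an item $j$ of a configuration $S$, with piece $x$. Lemma 2.3(b) gives $D(A+j)\le D-x$. If $x\ge D-3$, then $T(A+j)=0$. Otherwise $T(A+j)\le U(D-x)$.

Let $k$ be the number of pieces of $S$ that are at least $D-3$. Then
$$\sum_{j\in S}\big(T(A)-T(A+j)\big)\ \ge\ \Gamma_S:=k\ell+\sum_{r>k}\big(U(D)-U(D-x_r)\big).$$
Each item lies in a random configuration with probability at most $b$. Lemma 4.2 therefore follows once we show
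$$\sum_S\lambda_S\Gamma_S\ge1. \tag{3}$$

Concavity gives $U(D)-U(D-x)\ge sx$. We also have $x_1<2$ and $D-x_1-x_2\ge1-\zeta_S$. The last inequality is immediate if $\zeta_S=1$, and otherwise it follows from $x_1+x_2\le2+\zeta_S$ and $D>3$. Hence
$$
\Gamma_S\ge\begin{cases}sD,&k=0,\\ \ell+s(D-2),&k=1,\\ 2\ell+s(1-\zeta_S),&k=2,\\ 3\ell,&k\ge3.\end{cases}\tag{4}
$$
In particular, every configuration has $\Gamma_S\ge1$ whenever
$$\ell\ge\tfrac12,\qquad sD\ge1,\qquad \ell+s(D-2)\ge1. \tag{5}$$

### 4.3 The Case $z(A)\le 2/3$

Here $U=L$.

**Range $D>34/11$.** We have $\ell\ge1/2$ and $sD\ge1$. If $D\le D^*$, then $\ell+s(D-2)=1$. If $D>D^*$, then $\ell\ge2/D^*\ge2/D$ and $s=1/D$, so $\ell+s(D-2)\ge1$. Thus (5) holds.

**Range $D\le34/11$.** We have $\ell\ge3/7$, $s\ge3/7$ and $\ell+s(D-2)=9/7$. Every line of (4) is therefore at least $(9-3\zeta_S)/7$. Averaging gives $(9-3z(A))/7\ge1$, which proves (3).

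### 4.4 The Case $z(A)>2/3$

Here $U=H$.

**Range $D\le3.1$.** We have $\ell\ge1/2$, $sD\ge1$ and $\ell+s(D-2)=1$. Thus (5) holds.

For $D>3.1$ we have $\ell\ge6/11$ and $s=0.95/D$. If $k\ge2$, then $\Gamma_S\ge12/11>13/12$. If $k=1$, then
$$\Gamma_S\ge u(D):=H(D)+0.95\,\frac{D-2}{D}.$$
We have $u(3.1)>0.88>\frac56+\frac1{40}$. The derivative $u'(D)=0.95/D+1.9/D^2$ is positive, and it exceeds $1/4$ for $D\le4$. Therefore
$$u(D)\ge\tfrac56+\tfrac14\min\{D-3,\,1\}. \tag{6}$$

**Range $3.1<D\le4$.** We claim that $\Gamma_S\ge\frac56+\frac14\zeta_S$.

- If $k=0$, then all pieces are below $1$. So $\zeta_S=0$ and $\Gamma_S\ge0.95$.
- If $k=1$, then $x_1<2$ and $x_2<D-3$. So $\zeta_S\le D-3$, and (6) applies.
- If $k\ge2$, then $\Gamma_S>13/12$.

Averaging and using $z(A)>2/3$ gives (3).

**Range $D>4$.** We claim that $\Gamma_S\ge0.95+0.075\,\zeta_S$. If $k\ge1$, this holds because $\Gamma_S\ge13/12$.

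If $k=0$, the derivative bound in Claim 4.3 gives, for every piece $x$,
$$H(D)-H(D-x)\ge0.95\ln\frac{D}{D-x}\ge0.95\Big(\frac xD+\frac{x^2}{2D^2}\Big).$$
Summing over the pieces and using $D\le5$, we get
$$\Gamma_S\ge0.95\Big(1+\frac{(x_1+x_2)^2}{100}\Big).$$
If $\zeta_S>0$, then $(x_1+x_2)^2\ge(2+\zeta_S)^2\ge8\zeta_S$. So in all cases $\Gamma_S\ge0.95+0.076\,\zeta_S$, which proves the claim. Averaging again gives (3).

This completes the proof of Lemma 4.2, and with it the proof of Lemma 4.1. ∎

## 5 Arbitrary Entitlements

We use the bidding game of [1]. Agent $i$ starts with budget $b_i$. In each of $m$ rounds, every agent bids at most her remaining budget. A highest bidder pays her bid and takes a remaining item.

The strategy below modifies the proportional strategy of [5]. Rules that bid half or all of the budget on valuable items also appear in [1], for additive valuations.

### 5.1 The Strategy

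Fix an agent with valuation $v$, entitlement $b$ and an estimate $t>0$ of her share. Measure value in units of $t/8$ and money in units of $b/4$. Her target is then $3$, her budget is $4$, and the other agents have total budget $4(1-b)/b$.

Let $A$ be her current bundle, and let $\mu$ be the largest marginal value $v(j\mid A)$ of a remaining item. Whenever she wins, she takes an item attaining $\mu$. Once $v(A)\ge3$, she bids zero. Until then, call a round *closing* if $v(A)+\mu\ge3$. She bids

- her entire remaining budget, in a closing round;
- $\min\{\mu,2\}$, in a non-closing round with $v(A)\le8/3$;
- $2\mu$, in a non-closing round with $v(A)>8/3$.

After any sequence of wins in non-closing rounds, she has spent at most $v(A)+\max\{0,v(A)-8/3\}<10/3$. So her bids are affordable, and her budget exceeds $2/3$ as long as $v(A)<3$.

**Lemma 5.1.** *If her APS is at least $(1-b/4)t$, then she reaches her target $3t/8$, whatever the other agents do.*

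*Proof of Theorem 1.2.* We lower the estimates gradually, as in [5, 11]. Let $a_i$ be agent $i$'s $\lceil1/b_i\rceil$-th largest item value, or $0$ if there are fewer items than that. Then
$$a_i\le\mathrm{APS}_i\le ma_i .$$
For the lower bound, take a uniformly random one of her top $\lceil1/b_i\rceil$ items. For the upper bound, note that by a union bound some configuration avoids her top $\lceil1/b_i\rceil-1$ items.

Agents with $a_i=0$ always bid zero. Every other agent has $b_i\ge1/m$ and starts with $t_i=ma_i$. Simulate the game. If some agent $i$ misses her target, multiply $t_i$ by $1-b_i/4$ and restart.

By Lemma 5.1, the inequality $t_i\ge\mathrm{APS}_i\ge a_i$ is preserved. Hence there are $O(nm\log(m+1))$ restarts, and the last run gives a $3/8$-APS allocation. ∎

### 5.2 Proof of Lemma 5.1

Suppose that her final bundle $A$ has $v(A)<3$. Then she never won a closing round. By submodularity, $\mu$ does not increase from round to round. Let $\mu_1\ge\mu_2\ge\cdots$ be the marginal values of the items she won, and put $V_r=\mu_1+\dots+\mu_r<3$.

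For $j\notin A$, let $p_j$ be the price paid for $j$. It is at least her bid in that round. By (Conf-LP) and averaging, some configuration $S$ satisfies
$$\sum_{j\in S\setminus A}p_j\le b\cdot\frac{4(1-b)}b=4-4b. \tag{7}$$
Let $x_j=\phi_S^A(j)$. Since $v(S)\ge8-2b$, Lemma 2.3 gives
$$\sum_{j\in S\setminus A}x_j>5-2b. \tag{8}$$
By Lemma 2.3(b) and submodularity, $x_j$ is at most the value of $\mu$ in the round in which $j$ was sold.

Call $j\in S\setminus A$ *cheap* if $p_j<x_j$. By (7) and (8),
$$\sum_{j\text{ cheap}}(x_j-p_j)>1. \tag{9}$$

**Classifying cheap items.** If a cheap item was sold in a non-closing round, her bid was capped at $2$. In that case $p_j\ge2$ and $x_j<3$.

Now suppose that a cheap item $j$ was sold in a closing round, after she had won exactly $r$ items.

- If $r=0$, then $p_j\ge4$, contradicting (7).
- If $r=1$, then $p_j\ge2$ and $x_j\le\mu_1<3$.
- If $r\ge2$, then none of her first $r$ wins used the bid $2\mu$, since otherwise $x_j\le\mu_r<1/3<p_j$. Hence $1<4-V_r\le p_j<x_j\le\mu_r\le V_r/r$. This forces $r=2$ and $V_2>8/3$.

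So there are two types of cheap items:

- Type I has $p_j\ge2$ and $x_j<3$. It contributes less than $1$ to (9).
- Type II arises from $r=2$ and has $p_j\ge4-V_2>1$ and $x_j<3/2$. It contributes less than $1/2$ to (9).

By (7), there is at most one item of type I. By (9), there is then a set $C$ consisting either of one item of each type or of three items of type II. Put $\delta=3-V_2\in(0,1/3)$. In both cases,
$$\sum_{j\in C}p_j\ge3+\delta,\qquad\sum_{j\in C}x_j<\frac92. \tag{10}$$

**Pricing the other items.** Since an item of type II exists, we have $\mu_2>1+\delta$, and her budget after the second win is at least $1+\delta$. So all her bids up to the second win are at least $1+\delta$.

After the second win her value exceeds $8/3$. From then on she bids $2\mu$ in non-closing rounds, and she spends less than $2\delta$ on them in total. Her bids in closing rounds therefore stay above $1-\delta$.

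It follows that $p_j\ge\min\{2x_j,1-\delta\}$ for every $j\in S\setminus A$. By (8) and (10), the pieces outside $C$ sum to more than $1/2-2b$. Thus
$$\sum_{j\in S\setminus A}p_j\ge3+\delta+\min\{1-4b,\,1-\delta\}>4-4b,$$
contradicting (7). ∎

## 6 Gap Instances for the Hitting-Time Criterion

This section proves Theorem 1.4. When $p$ is uniform in $[0,1]$, the size of $M_p$ is uniform in $\{0,\dots,m\}$. Given its size, $M_p$ is a uniformly random subset.

For the first statement, take $n-1$ items and let every $\mathcal F_i$ consist of the nonempty sets. Then $h(\mathcal F_i)=1/n$, but $n$ disjoint nonempty sets do not exist.

**The coverage instance.** There are $3n$ items $e_r,f_r^0,f_r^1$, for $r\in[n]$. With $\omega$ uniform in $\{0,1\}^n$, let
$$v(S)=15\cdot\mathbf 1[\text{some }e_r\in S]+16\cdot\Pr_\omega[\text{some }f_r^{\omega_r}\in S].$$
Each triple $\{e_r,f_r^0,f_r^1\}$ has value $31=v(M)$, so both shares equal $31$. Every item has value at most $15$.

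A set has value at most $15$ if it contains only $e$-items. The same is true if it consists of at most four $f$-items with distinct indices $r$. For fixed $k\ge1$ and $n\to\infty$, a random $k$-set contains only $e$-items with probability tending to $3^{-k}$. It consists of $f$-items with distinct indices with probability tending to $(2/3)^k$. Counting the empty set as well,
$$\liminf_{n\to\infty}\,(3n+1)\,h(\{S:v(S)>15\})\ge1+\sum_{k\ge1}3^{-k}+\sum_{k=1}^4\Big(\frac23\Big)^k=\frac{503}{162}>3 .$$
So the hitting time exceeds $1/n$ for all large $n$. ∎

## 7 Conclusion

Agents with submodular valuations can always be guaranteed $2/5$ of their APS under equal entitlements, and $3/8$ under arbitrary entitlements. The optimal ratios remain open. For the MMS, the optimum lies between $2/5$ and $2/3$.

Two questions arise directly from the proofs. The first is the best constant in Lemma 4.1, which lies between $2/5$ and $15/31$. Any improvement would apply to Algorithm 1 unchanged, because the algorithm never uses the constant.

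The second is whether $2/5$ is attainable for arbitrary entitlements. Theorem 1.3 and Lemma 4.1 give this ratio when no single item meets an agent's target. We do not know how to remove that assumption without a loss.

## Appendix A: Missing Proof from Section 3

The targets in Step 1 are quantiles of the value of a random bundle. Babichenko, Feldman, Holzman and Narayan [2] proposed such quantiles as shares for monotone valuations. Jain, Mizgerd and Ravichandran [13] proved that a thinned version is always feasible, which is the closest earlier result to Theorem 1.3. Those papers fix the sampling rate $p$, whereas here $p$ is uniform.

*Proof of Lemma 3.3.* We use the Dvoretzky–Kiefer–Wolfowitz inequality [17]. It states that the empirical distribution function of $Z$ independent samples is everywhere within $\gamma$ of the true one, except with probability at most $2e^{-2Z\gamma^2}$. The same bound then holds for left limits.

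On this event, for every $\theta$, the fraction of samples with value below $\theta$ is within $\gamma$ of $\Pr[v_i(X)<\theta]$. Parts (a) and (b) now follow from the definition of $\theta_i$. At most $n^2$ targets are computed, and $\gamma\ge1/(12n^2)$.

For (c), each $\Phi^j$ is a sum of at most $n$ probabilities of events that can be sampled with one value query. We estimate each probability to within $1/(12n^2m)$ using Hoeffding's inequality. At most $nm^2$ such estimates are made.

A union bound shows that $\mathrm{poly}(n,m,\log(1/\eta))$ samples suffice in total. ∎
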